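\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\title[Generalized complex connected sums]{A short construction of generalized complex structures on connected sums in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\maketitle

Torres proved that the members of five families of connected sums of four-manifolds are (twisted) generalized complex exactly when they are almost complex, and that the type can change along more than one torus. This note gives a short proof in which every structure is written down in coordinates. The main step replaces one bidisc in $\C^2$ by three or five bidiscs.

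\section{Introduction}

Generalized complex structures, due to Hitchin \cite{H} and Gualtieri \cite{G}, include both complex and symplectic structures. The first closed examples on manifolds that carry neither were found by Cavalcanti and Gualtieri \cite{CG07, CG09}, who treated the almost complex manifolds $m\CP\# k\CPb$. Torres \cite{T} added several families and found structures with disconnected type change set. We prove his main result in the following form.

\begin{theorem}\label{main}
Let $m,r,k,p\geq 0$, and let $M$ be one of the manifolds
\begin{center}
$m(S^2\times S^2)$, \quad $m\CP\# k\CPb$,\\
$r(S^2\times S^2)\# S^3\times S^1$, \quad $r\CP\# k\CPb\# S^3\times S^1$,\\
$L(p,1)\times S^1\# k\CPb$.
\end{center}
\begin{itemize}
\item $M$ has a twisted generalized complex structure if and only if it has an almost complex structure. On the first line no twisting is needed.
\item If so, then for every $n\geq2$ the structure can be chosen with exactly $n$ type change loci, all of them nondegenerate tori. The value $n=1$ also occurs on the first line, and on the last line when $p\geq1$.
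\end{itemize}
\end{theorem}

The first item is the existence theorem stated in the introduction of \cite{T}. The second contains the theorem of \cite{T} that $S^2\times S^2$ has structures with $n$ loci for $1\leq n\leq 8$. The separate results of \cite{T} on other fundamental groups are not treated here.

The argument in \cite{T} performs torus surgeries on products of surfaces and then has to recognize the resulting manifolds. Arbitrarily many loci were later obtained by Torres and Yazinski \cite{TY} and by Goto and Hayano \cite{GH}. The work closest to ours is that of Cavalcanti, Klaasse and Witte \cite{CKW1, CKW2}, which also allows more copies of $S^3\times S^1$. We take from them the strategy of letting the type change set cross itself, forming connected sums at the crossings, and smoothing the crossings at the end. They carry it out with symplectic forms on the elliptic tangent bundle. This involves residues and normal forms for that Lie algebroid, a gluing theorem or a Gompf--Thurston theorem for it, and auxiliary structures that are not generalized complex, from which the desired ones are selected by a parity count.

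None of that theory is needed below. We add the summands two at a time, using a model that is holomorphic away from one torus, and we smooth a crossing by an explicit formula. Only complex 2-forms appear. The manifolds are recognized by one handle slide in each of two cases.

Section \ref{S2} reduces the problem to finding a 2-form with poles. Section \ref{S3} gives three local operations on such forms. The bidisc replacement and the simply connected manifolds occupy Section \ref{S4}, and the remaining manifolds are built in Section \ref{S5}. Two questions are raised in Section \ref{S6}.

\section{Generalized complex structures and forms with poles}\label{S2}

Let $H$ be a closed real 3-form on a 4-manifold $M$. An \emph{$H$-twisted generalized complex structure} is an orthogonal complex structure on $TM\oplus T^*M$ whose $i$-eigenbundle $L$ is involutive for the $H$-twisted Courant bracket. We use its description by differential forms \cite{G}. A complex form $\rho=\rho_0+\rho_2+\rho_4$ of even degree is \emph{pure} if $\rho_2\wedge\rho_2=2\rho_0\rho_4$, and \emph{nondegenerate} if
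\[
\langle\rho\rangle:=\rho_2\wedge\bar\rho_2-\rho_0\bar\rho_4-\bar\rho_0\rho_4\neq0 .
\]
A line bundle $K$ locally spanned by pure nondegenerate forms determines an orthogonal complex structure, with $L$ the annihilator of $K$. The failure of $L$ to be involutive is a tensor. It vanishes on any open set where $K$ has a generator with $d\rho+H\wedge\rho=0$.

The type is $0$ where $\rho_0\neq0$, and $2$ where $\rho_0=0$. A \emph{type change locus} is a component of $\{\rho_0=0\}$, and a point of it is \emph{nondegenerate} if $\rho_0$ vanishes transversally there. A compact locus of nondegenerate points is a torus \cite[Theorem 2.1]{CG07}.

For a complex function $f$ and a complex 2-form $\sigma$, the form $fe^\sigma$ is pure, and
\begin{equation}\label{pairing}
\langle fe^\sigma\rangle=2|f|^2(\im\sigma)^2 .
\end{equation}

\begin{definition}
A \emph{polar form} on $M$ is a complex 2-form $\sigma$, defined off a closed nowhere dense \emph{pole set} $Z$, with the following properties.
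\begin{itemize}
\item $\im\sigma$ is symplectic, and $d\sigma=0$ near $Z$.
\item Near each point of $Z$ there is a smooth complex function $f$ with zero set $Z$ such that $fe^\sigma$ extends to a smooth nondegenerate form.
\end{itemize}
\end{definition}

In our examples $M-Z$ is connected, and $M$ is oriented by $(\im\sigma)^2$. Letting $H$ absorb the real part of $\sigma$, as the next lemma does, is a device from \cite{CG07}.

\begin{lemma}\label{criterion}
A polar form determines a twisted generalized complex structure whose type changes along $Z$. If $H^3(M;\R)=0$, there is also an untwisted one with the same functions $\rho_0=f$.
\end{lemma}

\begin{proof}
The extensions of the forms $fe^\sigma$ are nowhere zero, pure by continuity, and proportional to $e^\sigma$ on a dense set. Together with $e^\sigma$ they therefore span a smooth line bundle $K$. The real 3-form $H=-d\sigma$ vanishes near $Z$, so it extends by zero to a closed form on $M$. Since $de^\sigma+H\wedge e^\sigma=0$, the integrability tensor vanishes on $M-Z$, and hence everywhere. If $H=db$ with $b$ real, then $e^bK$ is integrable for the zero 3-form.
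\end{proof}

\begin{example}\label{holo}
\emph{Meromorphic forms} (cf.\ \cite{G}). A meromorphic 2-form without zeros on a complex surface is polar, and it induces the complex orientation. Indeed, it is closed, and locally $\sigma=dz_1\wedge dz_2/f$ with $f$ holomorphic. The form $fe^\sigma=f+dz_1\wedge dz_2$ is nondegenerate, and \eqref{pairing} applies. Our basic example is
\[
\Omega=i\,\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}\quad\text{on }\C^2 .
\]
Writing $\log z_j=s_j+i\theta_j$, we have
\begin{equation}\label{imOmega}
\im\Omega=ds_1\wedge ds_2-d\theta_1\wedge d\theta_2 .
\end{equation}
\end{example}

\begin{definition}
A \emph{node} of a polar form $\sigma$ is the centre of a chart in which $Z=\{z_1z_2=0\}$ and $\sigma=\Omega$. The form is \emph{nodal} if every point of $Z$ is a node or a nondegenerate point.
\end{definition}

Since $\Omega$ is invariant under dilations, we may and do take the chart at a node to be the ball $|z|<4$, while keeping it as small in $M$ as we wish.

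\section{Tools for the construction}\label{S3}

\subsection{Filling in a torus}
Let $D\subset\C$ be a small disc about $0$ with coordinate $t$, let $D^*=D-\{0\}$, and let $T^2=(\R/2\pi\Z)^2$. The \emph{$q$-filling} of $D^*\times T^2$, for $q\in\Z$, is the manifold $D\times T^2$ with coordinates $(t,\vartheta_1,\vartheta_2)$, into which $D^*\times T^2$ is embedded by the rule
\begin{equation}\label{glue}
\theta_1=\vartheta_1+q\arg t,\qquad \theta_2=\vartheta_2-q\log|t| .
\end{equation}
For $q\neq0$ the next lemma is an explicit version of the multiplicity one logarithmic transformation of \cite{GH}.

\begin{lemma}\label{fill}
Let $\sigma$ be a complex 2-form on $D^*\times T^2$ with $\im\sigma=\alpha-d\theta_1\wedge d\theta_2$, where $\alpha$ is a positive area form on $D^*$. After a change supported near $t=0$, it extends to a polar form on the $q$-filling. The pole set is empty if $q=0$. Otherwise it is the torus $t=0$, and it consists of nondegenerate points.
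\end{lemma}

\begin{proof}
Let $\alpha_0$ be the Euclidean area form on $D$, and put $\sigma_0=i(\alpha_0-d\theta_1\wedge d\theta_2)$. For $q\neq0$ put $\alpha_q=q^2\,d\log|t|\wedge d\arg t$ and
\[
\sigma_q=-q\,\frac{dt}{t}\wedge(d\vartheta_2+i\,d\vartheta_1)-i\,d\vartheta_1\wedge d\vartheta_2 .
\]
This form is closed, and substituting \eqref{glue} gives $\im\sigma_q=\alpha_q-d\theta_1\wedge d\theta_2$. The form $te^{\sigma_q}=t+t\sigma_q$ is smooth. At $t=0$ it equals $-q\,dt\wedge(d\vartheta_2+i\,d\vartheta_1)$, which is nondegenerate.

In both cases take $\lambda\sigma_q+(1-\lambda)\sigma$, where $\lambda\colon D\to[0,1]$ is a bump function equal to $1$ near $0$. Its imaginary part is symplectic, because $\lambda\alpha_q+(1-\lambda)\alpha$ is a positive area form on $D^*$.
\end{proof}

\subsection{Adding a type change locus}

\begin{lemma}\label{add}
If $M$ has a nodal polar form with at least one node, then it has another one with the same number of nodes, whose pole set has one more component.
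\end{lemma}

\begin{proof}
In the chart at a node let $T=\{|z_1|=|z_2|=1\}$ and $t=s_1+is_2$. By \eqref{imOmega}, we may remove $T$ and apply Lemma \ref{fill} with $q=1$. It remains to see that the new manifold $M'$ is diffeomorphic to $M$.

The map $z\mapsto(|z_1|^2,|z_2|^2)$ sends the chart onto a region $Q$ of the closed quadrant, and it sends $T$ to $(1,1)$. Choose a smooth map $g\colon Q-\{(1,1)\}\to T^2$ that equals $(\arg t,-\log|t|)$ near $(1,1)$ and vanishes outside a compact subset of $Q$. For the second component this is a cutoff. For the first, let the full turn take place across a thin strip that runs from $(1,1)$ to a coordinate axis. Then $z\mapsto(e^{ig_1}z_1,e^{ig_2}z_2)$ extends by the identity to a diffeomorphism of $M-T$. Near $T$ it is the gluing map \eqref{glue}, so it extends to a diffeomorphism $M\to M'$.
\end{proof}

\subsection{Smoothing a node}
That crossings can be smoothed is a theorem of \cite{CKW1}. For our nodes it can be done by a formula.

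\begin{lemma}\label{smooth}
A polar form can be changed in the chart at a node so that the two discs of $Z$ meeting there are replaced by an annulus of nondegenerate points. The number of components of $Z$ is unchanged.
\end{lemma}

\begin{proof}
Let $\chi\colon\C^2\to[0,1]$ be a smooth function of $|z|$, equal to $1$ for $|z|\leq1$ and to $0$ for $|z|\geq2$. Let $\beta$ be a smooth real function on $\C^2-\{0\}$, equal to $1$ near $\{z_1=0\}$ and to $0$ near $\{z_2=0\}$. Put $u=z_1z_2$ and
\[
A=\beta\,\frac{dz_2}{z_2}-(1-\beta)\frac{dz_1}{z_1}.
\]
Then $A$ is smooth on $\C^2-\{0\}$, with $du\wedge A=dz_1\wedge dz_2$ and $dA=d\beta\wedge du/u$. For small $\epsilon>0$ define
\[
f=u+\epsilon\chi,\qquad
\gamma=\Big(\int_0^\epsilon\frac{d\tau}{u+\tau\chi}\Big)\,d\chi\wedge d\beta,\qquad
\Omega_\epsilon=i\Big(\frac{df}{f}\wedge A-\gamma\Big).
\]
The support of $d\chi\wedge d\beta$ is compact and misses $\{u=0\}$, so $\gamma$ is smooth and of size $O(\epsilon)$. The integral is holomorphic in $u$, with $u$-derivative $-\epsilon/(uf)$. Hence
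\[
d\gamma=-\frac{\epsilon}{uf}\,du\wedge d\chi\wedge d\beta=d\Big(\frac{df}{f}\wedge A\Big),
\]
and $\Omega_\epsilon$ is closed.

For $|z|\geq2$ we have $\Omega_\epsilon=\Omega$. For $|z|\leq1$ we have $\Omega_\epsilon=i\,dz_1\wedge dz_2/(u+\epsilon)$, which extends over the origin and is polar by Example \ref{holo}. On the shell $1\leq|z|\leq2$ the form
\[
fe^{\Omega_\epsilon}=f+i\,(df\wedge A-f\gamma)+df\wedge A\wedge\gamma
\]
is smooth, and it tends uniformly to $u+i\,dz_1\wedge dz_2$ as $\epsilon\to0$. It is therefore nondegenerate for small $\epsilon$, and $\Omega_\epsilon$ is polar by \eqref{pairing}.

The zeros of $f$ are transverse, because $f=u+\epsilon$ on the unit ball and $f$ is $C^1$-close to the submersion $u$ on the shell. They form an annulus in the unit ball, and they meet each sphere $|z|=R$ with $1\leq R\leq2$ in two circles. Thus the connected set $\{u=0,\ |z|\leq2\}$ is replaced by an annulus with the same boundary.
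\end{proof}

\begin{proposition}\label{finish}
Let $M$ be closed, with a nodal polar form whose pole set has $c$ components. For every $k\geq0$, the manifold $M\#k\CPb$ has a twisted generalized complex structure with exactly $c$ type change loci, all of them nondegenerate tori. If there is a node, then $c$ can be replaced by any $n\geq c$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{add} $n-c$ times, and then apply Lemma \ref{smooth} at each of the finitely many nodes. Choose $k$ points of $M-Z$ and cut off $\re\sigma$ to zero near them. Blow up $\im\sigma$ symplectically in small Darboux balls about these points \cite[Section 7.1]{MS}. The result is a polar form on $M\#k\CPb$, and Lemma \ref{criterion} applies.
\end{proof}

\section{Generalized complex structures on simply connected manifolds}\label{S4}

\subsection{Replacing a bidisc}\label{S41}
We use the following two sequences $v_0,\dots,v_N$ in $\Z^2$:
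\begin{center}
\begin{tabular}{ll}
(a) & $(1,0),\ (-1,1),\ (1,-2),\ (0,1)$,\\
(b) & $(1,0),\ (0,1),\ (-1,0),\ (0,-1),\ (1,0),\ (0,1)$.
\end{tabular}
\end{center}
In both, $\det(v_{j-1},v_j)=1$ for all $j$, and the vectors turn counterclockwise through a total angle of $5\pi/2$. The integers $a_1,\dots,a_{N-1}$ defined by $v_{j-1}+a_jv_j+v_{j+1}=0$ are $(2,1)$ in case (a) and $(0,0,0,0)$ in case (b).

We glue charts as for a toric surface, although the fan overlaps itself. Such data describe torus actions on 4-manifolds \cite{OR} and are known as multi-fans \cite{M}. For the associated decomposition into bidiscs see \cite{IKLM}.

Let $E$ be the complement in $\C^2$ of the open unit bidisc. For $1\leq j\leq N$ let $\Delta_j=\{|x_j|\leq1,\ |y_j|\leq1\}$ be a closed bidisc. Where $x_jy_j\neq0$, define $z=(z_1,z_2)$ on $\Delta_j$ by
\begin{equation}\label{monomial}
(\log z_1,\log z_2)=v_{j-1}\log x_j+v_j\log y_j .
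\end{equation}
The boundary of each of $E,\Delta_1,\dots,\Delta_N$ consists of two solid tori, which we call faces. Glue the pieces cyclically along their faces by matching the values of $z$. With $v_1=(b,1)$ and $v_{N-1}=(1,b')$, the gluing maps are
\begin{align*}
(z_1,z_2)&=(x_1y_1^{b},\ y_1) &&\text{along } |y_1|=1,\\
(x_{j+1},y_{j+1})&=(y_jx_j^{-a_j},\ x_j^{-1}) &&\text{along } |x_j|=1,\quad 1\leq j<N,\\
(z_1,z_2)&=(x_N,\ x_N^{b'}y_N) &&\text{along } |x_N|=1 .
\end{align*}
Call the resulting space $Y$. All the pieces share the torus $T=\{|z_1|=|z_2|=1\}$.

Each gluing map is biholomorphic near the face in question, and it puts the two pieces on opposite sides of that face. So $Y-T$ is a complex surface. As $\det(v_{j-1},v_j)=1$, the form $\Omega$ reads $i\,dx_j\wedge dy_j/(x_jy_j)$ on $\Delta_j$. It is therefore a meromorphic form without zeros on $Y-T$, with nodes at the centres of the $N$ bidiscs. Its pole set is a chain made of the axis $\{z_1=0\}\cup\{x_1=0\}$, the spheres
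\[
S_j=\{y_j=0\}\cup\{x_{j+1}=0\},\qquad 1\leq j<N,
\]
and the axis $\{y_N=0\}\cup\{z_2=0\}$. The second gluing map shows that $S_j\cdot S_j=a_j$.

Near $T$, use the coordinates $s=s_1+is_2$ and $\theta_1,\theta_2$ of Example \ref{holo} on each piece. By \eqref{monomial}, $\Delta_j$ is locally the product of $T^2$ with the sector of the $s$-plane from $-v_{j-1}$ to $-v_j$. The piece $E$ corresponds to the sector of angle $3\pi/2$ from $-v_N$ to $-v_0$. These sectors follow one another counterclockwise, and their angles add up to $4\pi$. Hence $T$ has a neighbourhood $D\times T^2$ on which
\[
s=t^2 .
\]
We take $(t,\theta_1,\theta_2)$ as smooth coordinates there, and this makes $Y$ a smooth manifold. The form $ds_1\wedge ds_2$ is positive on $D^*$. By \eqref{imOmega}, Lemma \ref{fill} with $q=0$ turns $\Omega$ into a nodal polar form on all of $Y$, with the same pole set. This last step is the familiar repair of a symplectic form pulled back to a branched cover; see \cite{S} for its use in generalized complex geometry.

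\begin{proposition}\label{plug}
Let $X$ be $2\CP$ or $2(S^2\times S^2)$. In the chart at a node of a nodal polar form on $M$, the ball $|z|\leq2$ can be replaced by a copy of $X$ minus an open ball, so as to give a nodal polar form on $M\#X$. The new form has at least three nodes, and its pole set has as many components as before.
\end{proposition}

\begin{proof}
Let $W\subset Y$ be the compact region bounded by the sphere $|z|=2$ in $E$. Near this sphere the polar form on $Y$ is $\Omega$, so $W$ can be put in place of the ball. The claims about nodes and components follow from the description of the chain. We have to identify $W$.

The action of $T^2$ that rotates $z_1$ and $z_2$ extends to $W$. The orbit space is a surface with corners, with coordinates $(|x_j|^2,|y_j|^2)$ at the nodes and $t$ at $T$. It consists of $N+1$ discs arranged around the point $t=0$, so it is a polygon. Its sides are, in order, the images of the first axis, of $S_1,\dots,S_{N-1}$, of the second axis, and of $\partial W$.

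Cut the polygon along an arc that runs from one axis to the other, close to the sides $S_j$. Over one part lies the linear plumbing $P$ of the spheres $S_j$. The other part is a rectangle. On it take a product vector field that flows from the arc to the image of $\partial W$ and is tangent to the other two sides. This field lifts to an invariant one: for $\xi=|x|^2$ the field $\xi\partial_\xi$ lifts to half the radial field, and local lifts can be patched by a partition of unity. The flow of the lift identifies the preimage of the rectangle with $\partial W\times[0,1]$. Hence $W\cong P$.

A Kirby diagram of $P$ is a chain of unknots with framings $a_1,\dots,a_{N-1}$ \cite{GS}. In case (a), sliding the first component over the second gives an unlink with framings $1,1$. In case (b), sliding the third over the first gives two separate $0$-framed Hopf links. So $W$ is $2\CP$, respectively $2(S^2\times S^2)$, minus an open ball. Every orientation preserving diffeomorphism of $S^3$ is isotopic to the identity \cite{C}, so the new manifold is $M\#X$.
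\end{proof}

\subsection{The manifolds $m(S^2\times S^2)$ and $m\CP\#k\CPb$}

\begin{theorem}\label{simply}
Let $m$ be odd, $k\geq0$ and $n\geq1$. The manifolds $m(S^2\times S^2)$ and $m\CP\#k\CPb$ have untwisted generalized complex structures with exactly $n$ type change loci, all of them nondegenerate tori.
\end{theorem}

\begin{proof}
The form $\Omega$ extends from $\C^2$ to a meromorphic form without zeros on $\mathbb{CP}^1\times\mathbb{CP}^1$ and on $\CP$. It is nodal, and its pole set is a cycle of four, respectively three, lines. Apply Proposition \ref{plug} $(m-1)/2$ times, and then Proposition \ref{finish} with $c=1$. The twisting is removed by Lemma \ref{criterion}.
\end{proof}

\section{Generalized complex structures on non-simply connected manifolds}\label{S5}

\subsection{Connected sums with $S^3\times S^1$}
The gluing below imitates Kato's construction of complex surfaces with a global spherical shell \cite{K}. Connected sums of a manifold with itself at crossings also appear in \cite{CKW1}.

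\begin{theorem}\label{handle}
Let $r\geq2$ be even, $k\geq0$ and $n\geq2$. The manifolds
\[
r(S^2\times S^2)\#S^3\times S^1\quad\text{and}\quad r\CP\#k\CPb\#S^3\times S^1
\]
have twisted generalized complex structures with exactly $n$ type change loci, all of them nondegenerate tori.
\end{theorem}

\begin{proof}
Let $X$ be $r(S^2\times S^2)$ or $r\CP$. Apply Proposition \ref{plug} $r/2$ times to $(\C^2,\Omega)$, working inside the ball $|z|\leq2$. The region $V$ bounded by the sphere $|z|=3$ becomes $X$ minus an open ball. Its pole set is connected and has at least three nodes.

Choose one of these nodes, with a chart $|w|<4$ in the interior of $V$. Delete the ball $|w|<3$, and identify the two boundary spheres by $w=z$. The collars $2<|z|\leq3$ and $3\leq|w|<4$ join to form a spherical shell on which the form is $\Omega$. We obtain a nodal polar form on the oriented manifold made from $X$ by deleting two balls and identifying their boundaries. This manifold is $X\#S^3\times S^1$. Deleting a node cuts the pole set into at most two components, and at least two nodes remain. Proposition \ref{finish} now applies with $c\leq2$.
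\end{proof}

\subsection{Products of lens spaces with a circle}

\begin{theorem}\label{lens}
Let $p,k\geq0$ and $n\geq1$, with $n\geq2$ if $p=0$. Then $L(p,1)\times S^1\#k\CPb$ has a twisted generalized complex structure with exactly $n$ type change loci, all of them nondegenerate tori.
\end{theorem}

\begin{proof}
Write $p=q_1+\dots+q_n$ with nonzero integers $q_j$; for instance, take all but one equal to $-1$. On $S^2\times T^2$ take the form $i(\alpha-d\theta_1\wedge d\theta_2)$, where $\alpha$ is an area form on $S^2$. Remove $n$ torus fibres, and apply Lemma \ref{fill} at the $j$-th of them with $q=q_j$.

The maps \eqref{glue} are translations of the fibres. The result is therefore a principal $T^2$-bundle over $S^2$, whose two circle factors have Euler numbers $\pm p$ and $0$. Its total space is $L(p,1)\times S^1$. Orientations can be matched by reflecting the last circle. Now apply Proposition \ref{finish} with $c=n$.
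\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A twisted generalized complex manifold is almost complex \cite{G}. Conversely, let $M$ be almost complex, and give it the induced orientation. It is still on the list, since a change of orientation at most exchanges the numbers of copies of $\CP$ and $\CPb$. For a closed almost complex 4-manifold, $1-b_1+b_2^+$ is even \cite[Theorem 1.4.13]{GS}. So $m$ is odd on the first line of the list, and $r$ is even on the second.

Theorem \ref{simply} covers the first line, and Theorem \ref{handle} covers the second when $r\geq2$. Theorem \ref{lens} covers the last line, and also the case $r=0$ because $L(1,1)=S^3$.
\end{proof}

\section{Further questions}\label{S6}

The construction suggests two questions that it does not settle.

\begin{question}
Can the structures of Theorem \ref{handle} be chosen with a single type change locus?
\end{question}

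\begin{question}
For which closed 4-manifolds $X$ does $\C^2\#X$ carry a polar form that equals $\Omega$ outside a compact set?
\end{question}

\begin{thebibliography}{99}

\bibitem{CG07} G. R. Cavalcanti and M. Gualtieri, \emph{A surgery for generalized complex structures on 4-manifolds}, J. Differential Geom. 76 (2007), 35--43.

\bibitem{CG09} G. R. Cavalcanti and M. Gualtieri, \emph{Blow-up of generalized complex 4-manifolds}, J. Topol. 2 (2009), 840--864.

\bibitem{CKW1} G. R. Cavalcanti, R. L. Klaasse and A. Witte, \emph{Self-crossing stable generalized complex structures}, J. Symplectic Geom. 20 (2022), 761--811.

\bibitem{CKW2} G. R. Cavalcanti, R. L. Klaasse and A. Witte, \emph{Fibrations in semi-toric and generalized complex geometry}, arXiv:2012.13282.

\bibitem{C} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

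\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{GH} R. Goto and K. Hayano, \emph{$C^\infty$-logarithmic transformations and generalized complex structures}, J. Symplectic Geom. 14 (2016); arXiv:1305.4001.

\bibitem{G} M. Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. 174 (2011), 75--123.

\bibitem{H} N. Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. 54 (2003), 281--308.

\bibitem{IKLM} G. Islambouli, H. Karimi, P. Lambert-Cole and J. Meier, \emph{Toric multisections and curves in rational surfaces}, arXiv:2206.04161.

\bibitem{K} Ma. Kato, \emph{Compact complex manifolds containing ``global'' spherical shells, I}, Proc. Internat. Sympos. on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 45--84.

\bibitem{M} M. Masuda, \emph{Unitary toric manifolds, multi-fans and equivariant index}, Tohoku Math. J. 51 (1999), 237--265.

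\bibitem{MS} D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}, 3rd ed., Oxford Univ. Press, 2017.

\bibitem{OR} P. Orlik and F. Raymond, \emph{Actions of the torus on 4-manifolds. I}, Trans. Amer. Math. Soc. 152 (1970), 531--559.

\bibitem{S} L. Sillari, \emph{Generalized Luttinger surgery and other cut-and-paste constructions in generalized complex geometry}, arXiv:2208.00534.

\bibitem{T} R. Torres, \emph{Constructions of generalized complex structures in dimension four}, Comm. Math. Phys. 314 (2012), 351--371; arXiv:1104.3480.

\bibitem{TY} R. Torres and J. Yazinski, \emph{On the number of type change loci of a generalized complex structure}, Lett. Math. Phys. 104 (2014); arXiv:1306.2617.

\end{thebibliography}

\end{document}
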